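\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notations}{Notations}
\newtheorem*{convnot}{Conventions and notations}
\newtheorem*{plan}{Plan of the paper}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Al}{\mathfrak{A}}
\newcommand{\bl}{\mathfrak{b}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\un}{\mathcal{O}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\Za}{\tilde{Z}^{\aug}}
\newcommand{\SK}{\mathrm{SK}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dv}{div}
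\DeclareMathOperator{\ad}{ad}

\title[Integration by parts and knots in homology $3$--spheres]{Integration by parts and the universal finite type invariant of knots in homology $3$--spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Null Lagrangian-preserving surgeries define a theory of finite type invariants for null-homologous knots in rational homology $3$--spheres. Audoux and Moussard constructed a universal invariant for this theory, and so identified its graded space with a space of Jacobi diagrams colored by the Blanchfield module. We give a short proof of their theorem. The relations of the diagram space imply a rule of integration by parts, which gives invariance with no computation of coefficients. A rough count of univalent vertices then reduces universality to the case of Borromean surgeries and connected sums.
\end{abstract}

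\maketitle

\tableofcontents

\section{Introduction}

A theory of finite type invariants starts from a class of objects and a move between them. Alternating sums over disjoint moves filter the vector space spanned by the objects, and the basic problem is to compute the successive quotients of this filtration. The answer usually comes in two halves: a surgery construction maps a space of diagrams onto these quotients, and a universal invariant shows that this map is injective. The second half is provided by the Kontsevich integral for knots in $S^3$ \cite{Kon,BN}, and by the Le--Murakami--Ohtsuki invariant for integral homology spheres \cite{LMO,Le}.

For knots in homology spheres, the relevant moves are the null-move of Garoufalidis and Rozansky \cite{GR} and its rational version, the null LP--surgery of Lescop \cite{Les}. They preserve the Blanchfield module $(\Al,\bl)$ of the knot, so there is one graded space $\G(\Al,\bl)$ for each such module. For the trivial module, it was computed with the rational lift of the Kontsevich integral due to Kricker and Garoufalidis \cite{Kri,GK,GR,M3}. For an arbitrary module, Moussard \cite{M3} defined a diagram space $\A^\aug(\Al,\bl)$ and a surjection $\varphi$ from it to $\G(\Al,\bl)$. Audoux and Moussard showed that the Kricker invariant cannot prove that $\varphi$ is injective \cite{AM1}. They later refined that invariant and obtained the theorem below \cite[Theorem~1.1]{AM2}.

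\begin{notations}
A \emph{$\Q$--sphere}, \emph{$\Q$--ball} or \emph{$\Q$--handlebody} is a compact oriented $3$--manifold with the rational homology of a sphere, a ball or a handlebody. A \emph{$\Q\SK$--pair} $(M,K)$ consists of a $\Q$--sphere and an oriented knot that is zero in $H_1(M;\Z)$. Pairs are taken up to homeomorphisms that respect the orientations.
\end{notations}

\begin{theorem}[Audoux--Moussard; Theorem~\ref{thmain} below]
For every Blanchfield module $(\Al,\bl)$, the map $\varphi:\A^\aug(\Al,\bl)\to\G(\Al,\bl)$ is an isomorphism, whose inverse is induced by an invariant $\Za$ of $\Q\SK$--pairs.
\end{theorem}

Our purpose is to give a simpler proof. The invariant is that of \cite{AM2}. One takes the Kontsevich integral of a surgery link, removes its struts, and applies an operation $\omega$ that labels each univalent vertex by a meridian. What we replace are the two long parts of the argument.

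The first is the proof that the result does not depend on base points and is unchanged by handle slides. In \cite[Sections~4.3--4.5]{AM2}, this is done with group-like link relations, auxiliary matrices, and explicit expansions whose coefficients cancel by multinomial identities. We observe instead that \emph{$\omega$ annihilates divergences} (Lemma~\ref{lemparts}). Each of the two moves changes the integrand by a divergence, up to a linear change of variables, and this takes a few lines to see. Integration by parts is the method by which Bar-Natan, Garoufalidis, Rozansky and Thurston proved the invariance of the \AA rhus integral \cite{BGRT}; see also \cite{BL}, and \cite{GK} for the version with beads. Those integrals glue all univalent vertices in pairs, and here this would lose information. The point is that the method does not need this pairing: the defining relations of $\A(\Al,\bl)$ are enough.

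The second part is the finite type property. In \cite[Sections~6.1--6.4]{AM2}, LP--surgeries are decomposed into elementary ones, and those of genus one are handled with explicit models and the classification of degree one invariants of rational homology tori. We treat all LP--surgeries at once, but only prove that the part of degree $n$ has finite type at most $3n$. This comes from counting univalent vertices, as in the classical argument for Ohtsuki's filtration \cite{Le,BGRT}. The surjectivity of $\varphi$ then lowers $3n$ to $n$. There remains the leading term on Borromean surgeries, which we compute as in \cite{Le,AM2}.

No statement of \cite{AM2} is used. We rely, as that paper does, on the standard properties of the Kontsevich integral and of the diagrammatic PBW map, on Kirby calculus in a solid torus, and on Moussard's theorem that $\varphi$ is well defined and onto.

\begin{plan}
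Section~\ref{secbackground} recalls the filtration, the diagram space and the map $\varphi$, and Section~\ref{secsurgery} recalls surgery presentations. Section~\ref{secgauss} contains the integration by parts and its two consequences. The invariant is constructed in Section~\ref{secinvariant} and shown to be universal in Section~\ref{secuniv}.
\end{plan}

\begin{convnot}
We set $\Lambda=\Q[t^{\pm1}]$ and $\bar P(t)=P(t^{-1})$. For a matrix $P$, the conjugate transpose is $P^*$. The symbol $O(d)$ stands for a series of diagrams of degree at least~$d$.
\end{convnot}

\section{The filtration and the diagram space} \label{secbackground}

\subsection{Null LP--surgeries}

Let $(M,K)$ be a $\Q\SK$--pair. Let $\tilde E_K$ be the infinite cyclic covering of the exterior of $K$, and $\tau$ the deck transformation given by a positive meridian. With $t$ acting as $\tau$, the \emph{Alexander module} $\Al=H_1(\tilde E_K;\Q)$ is a finitely generated torsion $\Lambda$--module. Let $\delta$ generate its annihilator. Two knots $\alpha,\alpha'\subset\tilde E_K$ with disjoint projections have an \emph{equivariant linking number}
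$$\lk_e(\alpha,\alpha')=\frac1{\delta}\sum_{k\in\Z}\langle\Sigma,\tau^k\alpha'\rangle\,t^k,$$
where $\Sigma$ is a rational $2$--chain with boundary $\delta(\tau)\alpha$. It is hermitian, and $\Lambda$--linear in $\alpha$. Modulo $\Lambda$, it gives the \emph{Blanchfield form} $\bl$ on $\Al$, and $(\Al,\bl)$ is the \emph{Blanchfield module} of the pair.

The \emph{Lagrangian} of a $\Q$--handlebody $A$ is the kernel of the surjection $H_1(\partial A;\Q)\to H_1(A;\Q)$. A subset of $M\setminus K$ is \emph{null} if all its loops have linking number zero with $K$. A \emph{null LP--surgery} $\frac BA$ replaces a null $\Q$--handlebody $A$ by a $\Q$--handlebody $B$ with the same boundary and the same Lagrangian. The result is again a $\Q\SK$--pair. The next lemma is well known; see \cite{M2}.

\begin{lemma} \label{lemLP}
A null LP--surgery $\frac BA$ preserves the linking numbers of knots outside $A$, and the equivariant linking numbers of knots outside the preimage of $A$. It induces an isomorphism of Blanchfield modules that preserves the classes of the latter knots.
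\end{lemma}
\begin{proof}
A rational $2$--chain whose boundary lies outside $A$ meets $\partial A$ in an element of the Lagrangian. Its part in $A$ can therefore be replaced by a chain in $B$. This proves the claim on linking numbers, and shows that $B$ is null. The preimages of $A$ and $B$ in the coverings are then disjoint unions of copies of $A$ and $B$, so the same argument applies to $\lk_e$. By Mayer--Vietoris, both Alexander modules are the quotient of the first homology of the complement of these copies by their Lagrangians.
\end{proof}

From now on $(\Al,\bl)$ is a fixed Blanchfield module. Let $\F_0$ be the $\Q$--vector space with basis the $\Q\SK$--pairs whose Blanchfield module is isomorphic to $(\Al,\bl)$. A family of $n$ disjoint null LP--surgeries on such a pair defines a \emph{bracket of order $n$},
$$\Big[(M,K);\frac{B_1}{A_1},\dots,\frac{B_n}{A_n}\Big]=\sum_{I\subset\{1,\dots,n\}}(-1)^{|I|}(M,K)_I,$$
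where $(M,K)_I$ results from the surgeries indexed by $I$. These brackets span a subspace $\F_n$. We set $\G_n(\Al,\bl)=\F_n/\F_{n+1}$ and $\G(\Al,\bl)=\prod_n\G_n(\Al,\bl)$.

\subsection{Colored diagrams}

A \emph{beaded diagram} is a finite unitrivalent graph with a cyclic order at each trivalent vertex, and with oriented edges labeled in $\Lambda$. Its univalent vertices are its \emph{legs}, its \emph{degree} is the number of trivalent vertices, and a \emph{strut} is a component of degree zero. Beaded diagrams are always taken modulo the usual relations AS and IHX (with central edge labeled by $1$) and the following ones:
\begin{itemize}
\item[LE:] a diagram is $\Q$--linear in the label of each edge;
\item[OR:] an edge may be reversed if its label is conjugated;
\item[Hol:] the three half-edges at a trivalent vertex, oriented away from it, may be simultaneously multiplied by $t$.
\end{itemize}
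To \emph{multiply a leg} by $P\in\Lambda$ is to multiply by $P$ the label of its edge, oriented toward the leg. To \emph{glue} two legs is to join their edges, coherently oriented, and multiply the labels. By Hol and OR, multiplying all the legs of a diagram by $t$ does not change it.

An \emph{$(\Al,\bl)$--colored diagram} is a beaded diagram without struts, with a label $\gamma_v\in\Al$ for each leg $v$, and a \emph{linking} $f_{vw}\in\frac1\delta\Lambda$ for each pair of distinct legs. One requires that $f_{wv}=\bar f_{vw}$ and that $f_{vw}$ represent $\bl(\gamma_v,\gamma_w)$. The space $\A_n(\Al,\bl)$ is spanned by such diagrams of degree $n$, with four more relations:
\begin{itemize}
\item[LV:] a diagram is $\Q$--linear in the datum $\big(\gamma_v,(f_{vw})_w\big)$ of each leg $v$;
\item[EV:] multiplying a leg by $P\in\Lambda$ is the same as multiplying its datum by $P$;
\item[LD:] if $D$ is obtained from $D'$ by adding $P\in\Lambda$ to $f_{vw}$, then $D-D'$ is the diagram obtained by multiplying $v$ by $P$ and gluing it to $w$;
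\item[Aut:] an automorphism of $(\Al,\bl)$ may be applied to all the $\gamma_v$ at once.
\end{itemize}
The space $\A_n^\aug(\Al,\bl)$ is defined in the same way, except that diagrams may also contain isolated vertices $\bullet_p$, labeled by primes and of degree one. Omitting the index $n$ means taking the product over all $n$.

Three consequences of these relations will be used. First, by Aut, isomorphic Blanchfield modules have canonically isomorphic diagram spaces, which we identify. Second, $\A_n(\Al,\bl)=0$ for odd $n$: the number of legs is then odd, so the automorphism $-\mathrm{id}$ acts by $-1$. Third, a leg labeled by zero can be eliminated. If $\gamma_v=0$ in $D$, then all the $f_{vw}$ lie in $\Lambda$ and
\begin{equation} \label{eqelim}
D=\sum_{w\neq v}\big(D\text{ with $v$ multiplied by $f_{vw}$ and glued to $w$}\big).
\end{equation}
Indeed, LD sets the $f_{vw}$ to zero one after the other, each time producing one term of the sum, and the diagram that remains vanishes by LV.

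\subsection{The map $\varphi$}

A \emph{Y--graph} is a framed graph made of three edges that meet at an oriented vertex and end on oriented loops $\ell_1,\ell_2,\ell_3$, its \emph{leaves}. Its regular neighborhood contains a six-component framed link, formed by the leaves and by $0$--framed Borromean rings $e_1,e_2,e_3$, where $e_r$ follows the $r$--th edge and clasps $\ell_r$. Surgery on this link, called \emph{Borromean surgery}, is an LP--surgery on that neighborhood; see \cite[Section~2.2]{M3}.

Let $\Gamma$ be a union of $k$ disjoint null Y--graphs in a pair $(M,K)$ with Blanchfield module $(\Al,\bl)$. Lift each of them to $\tilde E_K$. Let $D_\Gamma$ be the colored diagram made of $k$ tripods with edges labeled by $1$, whose labels and linkings are the classes and equivariant linking numbers of the lifted leaves. Given primes $p_1,\dots,p_l$, consider also the replacements of $l$ small balls by $\Q$--balls whose first homology groups have orders $p_1,\dots,p_l$. We call the bracket of these $k+l$ surgeries a \emph{standard bracket}, and $D_\Gamma\sqcup\bullet_{p_1}\sqcup\dots\sqcup\bullet_{p_l}$ its \emph{diagram}.

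\begin{theorem}[{\cite[Section~4 and Theorem~2.7]{M3}}] \label{thphi}
The diagrams of the standard brackets of order $n$ span $\A_n^\aug(\Al,\bl)$. Sending each of them to the class of its bracket defines a surjective linear map $\varphi_n:\A_n^\aug(\Al,\bl)\to\G_n(\Al,\bl)$.
\end{theorem}

The generators used in \cite{M3} may also have edges between trivalent vertices, realized by pairs of leaves that form Hopf links. By \eqref{eqelim}, such a generator equals $D_\Gamma$ for any of its realizations $\Gamma$, so the two descriptions of $\varphi=(\varphi_n)_n$ agree.

\section{Surgery presentations} \label{secsurgery}

Let $\un\subset S^3$ be an oriented unknot and $E=D^2\times S^1$ its exterior. A \emph{surgery link} is an oriented framed link $L=\bigsqcup_{i\in X}L_i$ in $E$ whose components are null-homotopic in $E$ and whose linking matrix is invertible over $\Q$. Surgery on $L$ turns $(S^3,\un)$ into a $\Q\SK$--pair.

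\begin{theorem}[{\cite[Lemma~2.2]{M1}, \cite[Theorem~3.1]{HW}}] \label{thKirby}
Every $\Q\SK$--pair is presented by a surgery link. Two surgery links that present the same pair are related by isotopies in $E$, changes of orientation, handle slides in $E$, and additions or removals of a split $\pm1$--framed unknot $U_\pm$.
\end{theorem}

The hypothesis in \cite{HW} is that the two surgered copies of $E$ be related by a homeomorphism that fixes the boundary and commutes with the natural maps from their fundamental groups to $\pi_1(E)=\Z$. A homeomorphism of pairs provides one, since it preserves the meridian, the longitude, and the linking number with the knot.

Choose a lift $\tilde L_i$ of each component to $\tilde E=D^2\times\R$, and let $m_i$ be a meridian of $\tilde L_i$. Set $W_L=\big(\lk_e(\tilde L_i,\tilde L_j)\big)_{i,j}$, using the framing on the diagonal. This is a hermitian matrix over $\Lambda$, and $W_L(1)$ is the linking matrix of $L$.

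\begin{lemma}[\cite{M1}] \label{lemmeridians}
Let $W=W_L$. The Alexander module of the pair presented by $L$ has generators $m_i$ and relations $\sum_jW_{ij}m_j=0$. In this pair, $\lk_e(m_i,m_j)=-(W^{-1})_{ij}$, where two parallel meridians are used if $i=j$.
\end{lemma}
\begin{proof}
The complement in $\tilde E$ of the preimage of $L$ has first homology free over $\Lambda$ on the $m_i$, and the parallel of $\tilde L_i$ has class $\sum_jW_{ij}m_j$. This gives the presentation. Take a surface in $\tilde E$ bounded by this parallel, remove small disks where it meets the preimage of $L$, and cap it with the surgery disk. The resulting chain has boundary $-\sum_jW_{ij}m_j$. Its equivariant intersection with a slightly larger copy of $m_k$ is $1$ if $k=i$ and $0$ otherwise. Hence $-W\cdot\big(\lk_e(m_j,m_k)\big)_{j,k}$ is the identity matrix.
\end{proof}

\section{Gaussian series and their integrals} \label{secgauss}

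\subsection{Gaussian series}

For a finite set $X$, let $\B(X)$ be the space of beaded diagrams with legs colored by $X$, completed with respect to the total number of vertices. Products and exponentials in $\B(X)$ refer to the disjoint union. Given $P_j\in\Lambda$, the series $G|_{i\to\sum_jP_jj}$ is obtained from $G$ by replacing, multilinearly, each leg of color $i$ by the sum over $j$ of a leg of color $j$ multiplied by $P_j$.

Averaging over all the ways to attach the legs of color $i$ to an oriented interval, for each $i\in X$, defines the PBW isomorphism from $\B(X)$ to the space of beaded diagrams on these intervals modulo STU \cite[Theorem~8]{BN}, \cite{GK}. We identify the two spaces. Deleting, reversing or doubling the interval $i$, or multiplying its legs by $t^k$, become the substitutions $i\to0$, $i\to-i$, $i\to i+i'$ and $i\to t^ki$.

The operation $m^{ab}_c$ that concatenates two intervals $a$ and $b$ into a new interval $c$ is described as follows. Let $F$ be a diagram in which some legs are called \emph{inputs} and are marked $a$ or $b$. Let $F\flat G$ be the sum of all ways to glue the inputs of $F$ to distinct legs of $G$ of the corresponding colors, the unused legs of colors $a$ and $b$ being recolored $c$. View a Lie monomial in $a$ and $b$ as a rooted tree whose root has color $c$ and whose other legs are inputs. Then \cite[Proposition~5.4]{BGRT}
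\begin{equation} \label{eqBCH}
m^{ab}_cG=e^C\flat G,\qquad C=\log(e^ae^b)-a-b=\tfrac12[a,b]+\cdots,
\end{equation}
where $\log(e^ae^b)$ is the Baker--Campbell--Hausdorff series. This identity comes from STU relations next to the intervals, so beads play no role in it.

With a hermitian matrix $W$ over $\Lambda$, indexed by $X$, we associate the sum of struts
$$Q_W=\frac12\sum_{i,j\in X}\Big(i\xrightarrow{\ W_{ij}\ }j\Big).$$
A series is \emph{Gaussian with matrix $W$} if it has the form $e^{Q_W}H$, where $H$ has no strut. A diagram of degree $d$ without struts has at most $3d$ legs, so $H$ is a finite sum in each degree. Products and substitutions of Gaussian series are Gaussian.

\begin{lemma} \label{lemgauss}
Let $G=e^QH$ be Gaussian and set $Q'=Q|_{a,b\to c}$. If $F$ is a series without struts, then $F\flat G$ is the product of $e^{Q'}$ and a series without struts. In particular, $m^{ab}_cG=e^{Q'}H'$ is Gaussian. If $H=O(d)$, then $H'=H|_{a,b\to c}+O(d+1)$.
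\end{lemma}
\begin{proof}
We have $F\flat G=\langle F,G|_{a\to a+c,\,b\to b+c}\rangle$, where $\langle\cdot,\cdot\rangle$ sums over the gluings that use all the legs of colors $a$ and $b$. This substitution turns $Q$ into $Q'+R$, where each strut of $R$ has a leg of color $a$ or $b$. Hence
$$F\flat G=e^{Q'}\big\langle F,\ e^R\,H|_{a\to a+c,\,b\to b+c}\big\rangle.$$
Each strut from $e^R$ gets attached to $F$, so the last factor has no strut. The remaining claims follow from \eqref{eqBCH}, since degrees add under gluing and $e^C=1+O(1)$.
\end{proof}

\subsection{The integral}

In the rest of this section, $W$ is hermitian with $\det W(1)\neq0$. Let $\Al_W$ be the $\Lambda$--module with generators $x_i$ and relations $\sum_jW_{ij}x_j=0$, and let $\bl_W(x_i,x_j)$ be the class of $-(W^{-1})_{ij}$. Given a diagram $D\in\B(X)$ without struts, let $\omega_W(D)\in\A(\Al_W,\bl_W)$ be the same diagram, in which a leg of color $i$ has label $x_i$ and two legs of colors $i$ and $j$ have linking $-(W^{-1})_{ij}$. This is the operation introduced in \cite{AM2}. We write it as an integral:
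$$\int e^{Q_W}H=\omega_W(H).$$

\begin{lemma}[Change of variables] \label{lemlinear}
Let $P$ be an invertible matrix over $\Lambda$. The substitution $i\to\sum_jP_{ij}\,j$ changes a Gaussian series with matrix $W$ into one with matrix $W'=P^*WP$ and with the same integral.
\end{lemma}
\begin{proof}
The substitution sends $Q_W$ to $Q_{W'}$. We have $WP=(P^*)^{-1}W'$ and $W^{-1}=PW'^{-1}P^*$, so $x_i\mapsto\sum_jP_{ij}x'_j$ is an isomorphism from $(\Al_W,\bl_W)$ to $(\Al_{W'},\bl_{W'})$. By EV and LV, the substitution followed by $\omega_{W'}$ gives the labels $\sum_jP_{ij}x'_j$ and the linkings $-(PW'^{-1}P^*)_{ij}=-(W^{-1})_{ij}$. This is $\omega_W$ followed by the isomorphism.
\end{proof}

A \emph{vector field} with matrix $W$ is a series $V=e^{Q_W}U$, where each diagram of $U$ has no strut and has one leg marked $*$, its other legs being colored by $X$. For $i\in X$, the \emph{divergence} $\dv_iV$ is the sum of all ways to glue $*$ to a leg of color $i$.

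\begin{lemma}[Integration by parts] \label{lemparts}
If $V$ is a vector field with matrix $W$, then $\dv_iV$ is Gaussian with matrix $W$, and $\int\dv_iV=0$.
\end{lemma}
\begin{proof}
We may assume that $U$ is a single diagram. The leg $*$ is glued either to a strut or to $U$, so
$$\dv_iV=e^{Q_W}\Big(U|_{*\to\sum_jW_{ij}j}+\dv_iU\Big).$$
Apply $\omega_W$ to the first term in the parentheses. By EV and LV, we get one diagram, in which the leg $*$ has label $\sum_jW_{ij}x_j=0$. Its linking with a leg of color $k$ is $-(WW^{-1})_{ik}$, that is, $-1$ if $k=i$ and $0$ otherwise. By \eqref{eqelim}, this diagram equals $-\omega_W(\dv_iU)$.
\end{proof}

\subsection{Two invariance properties}

The first property will let us move base points, and the second will let us slide handles.

\begin{proposition} \label{propcyclic}
Let $G=e^QH$ be Gaussian, with $Q|_{a,b\to c}=Q_W$. Then $\int m^{ab}_cG=\int m^{ba}_cG$.
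\end{proposition}
\begin{proof}
Consider the Lie series $C_s=e^{-s\ad a}\big(\log(e^ae^b)\big)-a-b$. It has no linear term, and its derivative in $s$ is $[C_s+a+b,a]$. By Lemma~\ref{lemgauss}, $G_s=e^{C_s}\flat G$ is Gaussian with matrix $W$. Since $e^{-a}(e^ae^b)e^a=e^be^a$, we have $G_0=m^{ab}_cG$ and $G_1=m^{ba}_cG$.

Let $[*,a]$ be the tripod with a root of color $c$, a leg $*$ and an input $a$. By Lemma~\ref{lemgauss} again, $V_s=\big([*,a]\,e^{C_s}\big)\flat G$ is a vector field with matrix $W$. It has three kinds of legs of color $c$. Gluing $*$ to the root of its own tripod creates a loop labeled by $1$, which vanishes by AS. Gluing $*$ to the roots in $e^{C_s}$ replaces $[*,a]$ by $[C_s,a]$. Gluing $*$ to the recolored legs of $G$ replaces $[*,a]$ by $[a+b,a]$. Therefore
$$\dv_cV_s=\big([C_s+a+b,a]\,e^{C_s}\big)\flat G=\frac{dG_s}{ds}.$$
In each degree, $\int G_s$ is a polynomial in $s$, and its derivative vanishes by Lemma~\ref{lemparts}.
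\end{proof}

\begin{proposition} \label{propslide}
Let $G$ be Gaussian with matrix $W$, and let $i\neq j$ be two colors. Set $G^+=G|_{j\to a,\,i\to i+b}$. Then $\int m^{ab}_jG^+=\int G$.
\end{proposition}
\begin{proof}
By \eqref{eqBCH}, $m^{ab}_jG^+$ is a combination of series $F\flat G^+$, where $F$ runs over the forests in $e^C$, now with roots of color $j$. By Lemma~\ref{lemgauss}, they are all Gaussian with the same matrix. The empty forest gives $G|_{i\to i+j}$, whose integral is $\int G$ by Lemma~\ref{lemlinear}.

Any other forest $F$ has an input $b$. Choose one and turn it into a leg $*$, to get a forest $F_*$. In $F\flat G^+$, the chosen input is glued, in all possible ways, to a leg of color $i$ of $G$ that no other input uses. The same sum is obtained by gluing the other inputs first and then applying $\dv_i$, because $F_*$ has no leg of color $i$. Thus $F\flat G^+=\dv_i(F_*\flat G^+)$, and its integral vanishes by Lemmas~\ref{lemgauss} and~\ref{lemparts}.
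\end{proof}

\section{Construction of the invariant} \label{secinvariant}

\subsection{The Kontsevich integral}

A \emph{$q$--tangle} is a framed oriented tangle whose top and bottom are parenthesized words in $+$ and $-$. Let $\nu$ be the Kontsevich integral of the $0$--framed unknot, seen on an interval. For a series $x$ on an interval and a word $w$, let $\Delta_w(x)$ be the cable of $x$ on strands oriented according to $w$.

We use the functor $Z$ of Le and Murakami \cite{LM1,LM2}, built from an even rational Drinfeld associator $\Phi$. It is an isotopy invariant of $q$--tangles, compatible with composition and juxtaposition. It assigns the exponential of $\pm\frac12$ times a chord to a crossing of sign $\pm$, a cable of $\Phi^{\pm1}$ to a change of parentheses, and $\nu^{1/2}$ to a cup or a cap. We need the following standard facts \cite{LM2}; see also \cite[Section~3]{BLT} and, for the role of evenness in doubling, \cite[Section~3.3]{Pul}.
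\begin{itemize}
\item[(Z1)] The functor $Z$ commutes with deleting, reversing or doubling any component.
\item[(Z2)] Under the PBW identification, the value of a $q$--tangle without closed components is the exponential of a series of connected diagrams. The same holds for $\nu$ and its cables, which contain no strut. The cables of $\Phi^{\pm1}$ contain no strut either.
\item[(Z3)] For any diagram $D$ without beads from a word $w$ to a word $w'$, we have $D\circ\Delta_w(x)=\Delta_{w'}(x)\circ D$. Likewise, a copy of $x$ inserted on a strand can be moved past any leg.
\end{itemize}

The next lemma is the local computation behind the handle slide formula of \cite[Proposition~1]{LMMO}; see also \cite[Section~5]{BD}. We include it because we need that formula on intervals rather than circles. Let $T_\cup$ be the $q$--tangle from $(+(--))$ to $(-)$ made of a cup on the first two letters and a through strand, and let $T_\cap$ be the analogous $q$--tangle from $(-)$ to $(+(--))$.

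\begin{lemma} \label{lemcup}
Each of $Z(T_\cup)$ and $Z(T_\cap)$ consists of $\Delta_{--}(\nu^{1/2})$ on the two strands $(--)$, together with $\nu^{-1/2}$ on the through strand.
\end{lemma}
\begin{proof}
Add a strand $+$ on the left of $T_\cup$ and join it to the through strand by a cup. This multiplies the through strand by $\nu^{1/2}$. The result is a doubled cup, whose value is $\Delta_{--}(\nu^{1/2})$ by (Z1), composed with the change of parentheses $(u(vw))\to((uv)w)$, where $u=v=+$ and $w=(--)$. It remains to see that the corresponding associator $\Phi(t_{uv},t_{vw})^{\pm1}$ contributes nothing, where $t_{uv}$ and $t_{vw}$ are cabled chords.

Let $\theta$ be a single chord on an interval and write $\theta_u=\Delta_u(\theta)$. Then $2t_{uv}=\theta_{uv}-\theta_u-\theta_v$. On top of a diagram from $uvw$ to the empty word, (Z3) gives $\theta_{uv}=\theta_w$. So $t_{uv}$ acts there as a combination of $\theta_u,\theta_v,\theta_w$, and the same holds for $t_{vw}$. These three elements commute with each other and with $t_{uv}$ and $t_{vw}$. Since $\Phi$ equals $1$ on commuting variables, it acts trivially. The proof for $T_\cap$ is the same, upside down.
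\end{proof}

\subsection{Invariant of a surgery link}

Let $L=\bigsqcup_{i\in X}L_i$ be a surgery link with chosen lifts. Cutting $E$ along a meridian disk $\DD$ turns $L$ into a $q$--tangle $T$ from a word $w$ to itself. Write $T$ as a product of slices, each containing at most one crossing, cup, cap or change of parentheses. Choose a base point on each $L_i$, between two slices. The lifts of $\DD$ divide $\tilde E$ into sheets $\tau^h\tilde E_0$, and we say that a point of $L_i\setminus\DD$ has \emph{height} $h$ if its lift on $\tilde L_i$ lies in $\tau^h\tilde E_0$.

Following Kricker \cite{Kri}, we define a series $G_L\in\B(X)$. Take the values of $Z$ on the slices of $T$, a factor $\Delta_w(\nu)$ next to $\DD$, and one more copy of $\nu$ on each component. Multiply each leg at height $h$ by $t^{-h}$. Then concatenate all the arcs along $L$, except at the base points. By Hol and (Z3), it does not matter where the copies of $\nu$ are placed.

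\begin{lemma} \label{lemGL}
The series $G_L$ is Gaussian with matrix $W_L$ and has constant term $1$. If some of the concatenations are omitted, the series obtained is still Gaussian with constant term $1$.
\end{lemma}
\begin{proof}
Each piece is Gaussian with constant term $1$ by (Z2), and concatenation preserves this by Lemma~\ref{lemgauss}. Struts come from crossings only. A crossing of sign $\pm$ between a strand of $L_i$ at height $h$ and a strand of $L_j$ at height $h'$ contributes $\pm\frac12$ times the strut from $i$ to $j$ labeled by $t^{h-h'}$. It lifts to a crossing of $\tilde L_i$ with $\tau^{h-h'}\tilde L_j$. Since a linking number is half the sum of the signs of the crossings, these contributions add up to $Q_{W_L}$.
\end{proof}

By Lemma~\ref{lemmeridians}, $\int G_L$ lies in the diagram space of the Blanchfield module of the pair presented by $L$. Its labels and linkings are the classes and equivariant linking numbers of the meridians $m_i$.

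\begin{proposition} \label{propinv}
The integral $\int G_L$ depends only on the isotopy class in $E$ of the unoriented framed link $L$, and it is unchanged by handle slides.
\end{proposition}
\begin{proof}
\emph{Lifts and orientations.} Changing the lift or the orientation of $L_i$ is a substitution $i\to\pm t^ki$, so Lemma~\ref{lemlinear} applies.

\emph{Base points.} Two base points on $L_i$ cut it into arcs $a$ and $b$. Omitting the concatenations at both points gives a Gaussian series $G$, and the two versions of $G_L$ are $m^{ab}_iG$ and $m^{ba}_iG$. Proposition~\ref{propcyclic} applies.

\emph{Isotopy.} Sliced presentations of isotopic links are related by two kinds of steps. The first replaces a few consecutive slices, which contain no closed component, by an isotopic $q$--tangle. The second moves a slice across $\DD$, from one end of $T$ to the other. In both cases we may first move the base points away from the slices involved. The first step then preserves $G_L$ because $Z$ is an invariant. In the second, the slice passes $\Delta_w(\nu)$ by (Z3), and all its legs are multiplied by the same $t^{\pm1}$, which has no effect.

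\emph{Handle slides.} Let $L'$ be obtained by sliding $L_j$ over $L_i$. After an isotopy and a choice of orientations, the band is a short horizontal segment joining two letters $(+-)$ at some level of $T$, the first on $L_j$ and the second on $L_i$. Put the base points of $L_j$ and $L_i$ there, both at height zero. A presentation of $L'$ is obtained by doubling $L_i$ and inserting $T_\cap\circ T_\cup$ on the resulting subword $(+(--))$. Put the base point of $L'_i$ between $T_\cup$ and $T_\cap$. Choose that of $L'_j$ so that $L'_j$ runs first along $L_j$ and then along the copy of $L_i$. Both are again at height zero.

By Lemma~\ref{lemcup}, the inserted tangle contributes $\nu^{-1/2}$ twice on $L'_i$, and this cancels the extra $\nu$ on $L'_i$. It also contributes $\Delta_{--}(\nu^{1/2})$ at both ends of the doubled interval, and this is the double of the extra $\nu$ on $L_i$. All the other pieces are obtained from those of $L$ by doubling, by (Z1), and the heights agree. Hence
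$$G_{L'}=m^{ab}_j\big(G_L|_{j\to a,\,i\to i+b}\big),$$
and Proposition~\ref{propslide} applies.
\end{proof}

\subsection{Invariant of $\Q\SK$--pairs}

Series of diagrams without legs or beads, possibly with isolated vertices, form a commutative algebra. It acts on $\A^\aug(\Al,\bl)$ by disjoint union, and its elements with constant term $1$ are invertible.

Let $J$ be a surgery link in a ball disjoint from $L$ and $\DD$, with a fixed sliced presentation placed beside $T$ at height zero. Then $G_{L\sqcup J}=G_LG_J$. In $\int G_{L\sqcup J}$, the legs coming from $J$ have label zero, rational linkings with each other, and zero linkings with the other legs. Eliminating them by \eqref{eqelim} gives
\begin{equation} \label{eqsplit}
\int G_{L\sqcup J}=z(J)\int G_L,
\end{equation}
where $z(J)$ is a series of trivalent diagrams without beads that does not depend on $L$. We have $z(J)=1+O(2)$, since a trivalent graph has an even number of vertices.

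Let $S$ be an invertible symmetric matrix over $\Q$, with $\sigma_+$ positive and $\sigma_-$ negative eigenvalues. Writing $v_p$ for the $p$--adic valuation, set
$$\kappa(S)=z(U_+)^{-\sigma_+}\,z(U_-)^{-\sigma_-}\exp\Big(-\sum_{p\text{ prime}}v_p(\det S)\,\bullet_p\Big).$$
This factor is multiplicative under block sums, and unchanged by rational congruences of determinant $\pm1$.

\begin{proposition} \label{propdef}
If the surgery link $L$ presents a pair $(M,K)$ with Blanchfield module $(\Al,\bl)$, then
$$\Za(M,K)=\kappa\big(W_L(1)\big)\int G_L\ \in\A^\aug(\Al,\bl)$$
depends only on $(M,K)$.
\end{proposition}
\begin{proof}
We check the moves of Theorem~\ref{thKirby}. Isotopies, changes of orientation and handle slides preserve both factors, by Proposition~\ref{propinv}. Adding $U_\pm$ multiplies the integral by $z(U_\pm)$, by \eqref{eqsplit}, and divides the first factor by the same series.
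\end{proof}

\begin{remark}
This is the invariant of \cite{AM2}, for our choice of associator. The factor $\Delta_w(\nu)$ is the value of the caps and cups that close $T$ in the planar diagrams used there.
\end{remark}

\section{Universality} \label{secuniv}

We extend $\Za$ linearly to $\F_0$, and denote by $\Za_n$ its part of degree $n$.

\subsection{Standard brackets}

\begin{proposition} \label{propleading}
On a standard bracket of order $n$ with diagram $D$, the invariant $\Za$ takes the value $D+O(n+1)$.
\end{proposition}
\begin{proof}
Replacing a ball by a $\Q$--ball with first homology of order $p$ adds to the surgery link a split link $J$ whose linking matrix has determinant $\pm p$. By \eqref{eqsplit}, this multiplies $\Za$ by a fixed series $1-\bullet_p+O(2)$. Each such surgery in the bracket therefore contributes a factor $\bullet_p+O(2)$. So we may assume that the bracket comes from a union $\Gamma$ of $n$ null Y--graphs.

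Present $(M,K)$ by a link $L$ and isotope $\Gamma$ into $E\setminus L$. In the six-component link of a Y--graph, the Borromean rings are obtained from three $0$--framed meridians of the leaves by a change in a ball: three parallel strands are replaced by the pure braid $\beta=[\sigma_1^2,\sigma_2^2]$. We fix this model, with its orientations, once for all Y--graphs. For $I\subset\{1,\dots,n\}$, let $L_I$ be the union of $L$ and the $n$ six-component links, with $\beta$ inserted only for the Y--graphs indexed by $I$. Surgery on a knot and a $0$--framed meridian of it does not change a solid torus around them, relative to its boundary. Hence $L_I$ presents $(M,K)_I$.

Choose sliced presentations of the $L_I$ that agree outside the $n$ balls. In each ball, let the three strands be parenthesized together and have height zero. Lift the six components of each Y--graph inside a single lift of its neighborhood, and put the base points outside the balls. In terms of the chords $t_{12}$ and $t_{23}$, the series $Z(\beta)$ is $1+[t_{12},t_{23}]$ plus terms with at least three chords. By STU, this commutator is $\pm Y$, where $Y$ is the tripod with one leg on each strand. A connected diagram with at least six vertices has degree at least two. So, by (Z2), $1-Z(\beta)=\mp Y+O(2)$, with no strut.

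Leave the ends of the strands in the balls unconcatenated. Then $\sum_I(-1)^{|I|}G_{L_I}$ becomes the product of $n$ copies of $1-Z(\beta)$ and of a Gaussian series with constant term $1$. Now concatenate and apply Lemma~\ref{lemgauss}. All the $L_I$ have the same matrix $W$, hence the same factor $\kappa=1+O(1)$, and
$$\sum_I(-1)^{|I|}\Za\big((M,K)_I\big)=(\mp1)^n\,\omega_W(Y_1\cdots Y_n)+O(n+1),$$
where the legs of $Y_k$ are colored by the components $e_1,e_2,e_3$ of the $k$--th Y--graph.

By Lemma~\ref{lemmeridians} applied to $L_\emptyset$, the labels and linkings of $\omega_W(Y_1\cdots Y_n)$ are those of the lifted meridians of the $e_r$ in $(M,K)$. Take disjoint solid tori around the leaves $\ell_r$, each containing the corresponding $e_r$. The longitude on the boundary of such a torus differs in homology from the surgery curve of $\ell_r$ by a meridian of $e_r$. So, after surgery, this meridian is homologous to $\pm\ell_r$ inside the solid torus. The leading term is therefore $\varepsilon^nD_\Gamma$, for a sign $\varepsilon$ that depends only on the model. Finally $\varepsilon^nD_\Gamma=D_\Gamma$, because $D_\Gamma=0$ when $n$ is odd.
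\end{proof}

\subsection{Arbitrary brackets}

\begin{proposition} \label{proprough}
For all $n\geq0$, the map $\Za_n$ vanishes on $\F_{3n+1}$.
\end{proposition}
\begin{proof}
Consider a bracket defined by surgeries $\frac{B_i}{A_i}$, with $1\leq i\leq N$. We show that its image has no term of degree less than $N/3$.

We may assume that the $A_i$ are ordinary handlebodies. Indeed, the mapping class group of a surface acts transitively on its rational Lagrangians, so $\partial A_i$ bounds a handlebody $A'_i$ with the same Lagrangian as $A_i$. The bracket is the expansion of the formal product $\prod_i(A_i-B_i)$. Writing $A_i-B_i=(A'_i-B_i)-(A'_i-A_i)$ expresses it through brackets of order $N$ on the pair in which each $A_i$ is replaced by $A'_i$.

Present $(M,K)$ by a link $L$. The $A_i$ are now regular neighborhoods of graphs, so they can be isotoped into $E\setminus L$. By the Lickorish--Wallace theorem, $B_i$ is obtained from $A_i$, relative to the boundary, by surgery on a framed link $J_i\subset A_i$. Since $A_i$ is null, $L_I=L\cup\bigcup_{i\in I}J_i$ is a surgery link, and it presents $(M,K)_I$. We compare the two factors of $\Za\big((M,K)_I\big)$ as $I$ varies.

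Let $i\notin I$. The matrix $W_{L_{I\cup\{i\}}}(1)$ is congruent, by a unitriangular rational matrix, to the block sum of $W_{L_I}(1)$ and its Schur complement. This complement is the linking matrix of $J_i$ in the manifold presented by $L_I$. By Lemma~\ref{lemLP}, it does not depend on $I$. So there are series $\kappa_0,\dots,\kappa_N$, all of the form $1+O(1)$, such that
$$\kappa\big(W_{L_I}(1)\big)=\kappa_0\prod_{i\in I}\kappa_i.$$

Make all choices for the full link $L_{\{1,\dots,N\}}$, and use the induced ones for its sublinks. Write its series as $e^{Q_W}\sum_Dh_DD$, where $h_D\in\Q$ and the diagrams $D$ have no strut. Let $I(D)$ be the set of indices $i$ such that $D$ has a leg colored by a component of $J_i$. By (Z1),
$$G_{L_I}=e^{Q_{W_I}}\sum_{I(D)\subset I}h_DD,\qquad\text{where }W_I=W_{L_I}.$$
The meridians of $L_I$ lie outside the $A_i$ with $i\notin I$. By Lemma~\ref{lemLP}, the surgeries on these $A_i$ preserve the classes and equivariant linking numbers of their lifts. By Lemma~\ref{lemmeridians}, this means that $\omega_{W_I}(D)=\omega_W(D)$ whenever $I(D)\subset I$. Summing over $I$, we get
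$$\sum_I(-1)^{|I|}\Za\big((M,K)_I\big)=\kappa_0\sum_Dh_D\,\omega_W(D)\prod_{i\in I(D)}(-\kappa_i)\prod_{i\notin I(D)}(1-\kappa_i).$$
The diagram $D$ has at least $|I(D)|$ legs, hence degree at least $|I(D)|/3$. Each factor $1-\kappa_i$ adds at least one to the degree. So every term has degree at least $N/3$.
\end{proof}

\subsection{The inverse of $\varphi$}

\begin{theorem} \label{thmain}
For all $n\geq0$, the map $\Za_n$ vanishes on $\F_{n+1}$, and the induced map $\G_n(\Al,\bl)\to\A_n^\aug(\Al,\bl)$ is the inverse of $\varphi_n$.
\end{theorem}
\begin{proof}
Suppose that $\Za_n$ vanishes on $\F_{N+1}$ for some $N>n$. By Theorem~\ref{thphi}, $\F_N$ is spanned by $\F_{N+1}$ and the standard brackets of order $N$. On these, $\Za_n$ vanishes by Proposition~\ref{propleading}. So it vanishes on $\F_N$. Starting from Proposition~\ref{proprough}, a descending induction gives $\Za_n(\F_{n+1})=0$.

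By Proposition~\ref{propleading}, $\Za_n\circ\varphi_n$ is the identity on a spanning set of $\A^\aug_n(\Al,\bl)$. Since $\varphi_n$ is onto, the two maps are inverse to each other.
\end{proof}

\begin{remark}
The version for knots in integral homology spheres \cite[Section~7]{AM2} follows from the same arguments. There the filtration is spanned by the brackets of null Y--graphs, diagrams have no isolated vertices, and Aut is restricted to the automorphisms of the Blanchfield module over $\Z[t^{\pm1}]$. The analogue of Theorem~\ref{thphi} is \cite[Theorem~2.17]{M3}. The matrix $W_L$ presents the integral Alexander module. All the isomorphisms used in Section~\ref{secinvariant} and in Proposition~\ref{propleading}, including $-\mathrm{id}$, are defined over $\Z[t^{\pm1}]$. So the invariant is well defined in this setting, and Proposition~\ref{propleading} alone shows that it is universal.
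\end{remark}

\begin{thebibliography}{LMMO}

\bibitem[AM1]{AM1} B. Audoux and D. Moussard, \emph{Toward universality in degree 2 of the Kricker lift of the Kontsevich integral and the Lescop equivariant invariant}, Internat. J. Math. \textbf{30} (2019); arXiv:1710.09730.

\bibitem[AM2]{AM2} B. Audoux and D. Moussard, \emph{A universal finite type invariant of knots in homology $3$--spheres}, arXiv:2209.00473.

\bibitem[BN]{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology \textbf{34} (1995), 423--472.

\bibitem[BD]{BD} D. Bar-Natan and Z. Dancso, \emph{Homomorphic expansions for knotted trivalent graphs}, J. Knot Theory Ramifications \textbf{22} (2013); arXiv:1103.1896.

\bibitem[BGRT]{BGRT} D. Bar-Natan, S. Garoufalidis, L. Rozansky and D. P. Thurston, \emph{The \AA rhus integral of rational homology $3$--spheres II: Invariance and universality}, Selecta Math. (N.S.) \textbf{8} (2002), 341--371.

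\bibitem[BL]{BL} D. Bar-Natan and R. Lawrence, \emph{A rational surgery formula for the LMO invariant}, Israel J. Math. \textbf{140} (2004), 29--60.

\bibitem[BLT]{BLT} D. Bar-Natan, T. T. Q. Le and D. P. Thurston, \emph{Two applications of elementary knot theory to Lie algebras and Vassiliev invariants}, Geom. Topol. \textbf{7} (2003), 1--31.

\bibitem[GK]{GK} S. Garoufalidis and A. Kricker, \emph{A rational noncommutative invariant of boundary links}, Geom. Topol. \textbf{8} (2004), 115--204.

\bibitem[GR]{GR} S. Garoufalidis and L. Rozansky, \emph{The loop expansion of the Kontsevich integral, the null-move and $S$--equivalence}, Topology \textbf{43} (2004), 1183--1210.

\bibitem[HW]{HW} K. Habiro and T. Widmer, \emph{On Kirby calculus for null-homotopic framed links in $3$--manifolds}, Algebr. Geom. Topol. \textbf{14} (2014), 115--134.

\bibitem[Kon]{Kon} M. Kontsevich, \emph{Vassiliev's knot invariants}, Adv. Soviet Math. \textbf{16}, Part 2 (1993), 137--150.

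\bibitem[Kri]{Kri} A. Kricker, \emph{The lines of the Kontsevich integral and Rozansky's rationality conjecture}, arXiv:math/0005284.

\bibitem[Le]{Le} T. T. Q. Le, \emph{An invariant of integral homology $3$--spheres which is universal for all finite type invariants}, Amer. Math. Soc. Transl. Ser. 2 \textbf{179} (1997), 75--100.

\bibitem[LM1]{LM1} T. T. Q. Le and J. Murakami, \emph{The universal Vassiliev--Kontsevich invariant for framed oriented links}, Compositio Math. \textbf{102} (1996), 41--64.

\bibitem[LM2]{LM2} T. T. Q. Le and J. Murakami, \emph{Parallel version of the universal Vassiliev--Kontsevich invariant}, J. Pure Appl. Algebra \textbf{121} (1997), 271--291.

\bibitem[LMMO]{LMMO} T. T. Q. Le, H. Murakami, J. Murakami and T. Ohtsuki, \emph{A three-manifold invariant via the Kontsevich integral}, Osaka J. Math. \textbf{36} (1999), 365--395.

\bibitem[LMO]{LMO} T. T. Q. Le, J. Murakami and T. Ohtsuki, \emph{On a universal perturbative invariant of $3$--manifolds}, Topology \textbf{37} (1998), 539--574.

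\bibitem[Les]{Les} C. Lescop, \emph{A universal equivariant finite type knot invariant defined from configuration space integrals}, arXiv:1306.1705.

\bibitem[M1]{M1} D. Moussard, \emph{On Alexander modules and Blanchfield forms of null-homologous knots in rational homology spheres}, J. Knot Theory Ramifications \textbf{21} (2012); arXiv:1104.4585.

\bibitem[M2]{M2} D. Moussard, \emph{Rational Blanchfield forms, S--equivalence, and null LP--surgeries}, Bull. Soc. Math. France \textbf{143} (2015); arXiv:1207.1954.

\bibitem[M3]{M3} D. Moussard, \emph{Finite type invariants of knots in homology $3$--spheres with respect to null LP--surgeries}, Geom. Topol. \textbf{23} (2019), 2005--2050.

\bibitem[Pul]{Pul} J. Pulmann, \emph{Pentagon equation in deformation quantization of character varieties}, arXiv:2610.35446.

\end{thebibliography}

\end{document}
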